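\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath}
\usepackage{slashed}

\title{Sensitivity of Atomic Tritium Decay to New Physics through Helium Recoils and Coulomb Phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Future tritium experiments are expected to probe keV-mass sterile neutrinos and exotic currents through the energy and direction of the emitted electron. In this paper we improve the projected sensitivities for an ideal experiment with $10^{18}$ decays, using two effects of the daughter's Coulomb field that are not overall correction factors. We first show that no measurement of the electron can reach a mixing below $|V_{eN}|^2 = 3.9\times10^{-9}$. Decay to neutral helium evades this limit, since a sterile neutrino produces a line in the recoil spectrum. We calculate the line strength and its irreducible radiative background, and find $|V_{eN}|^2\simeq(1.3-1.7)\times10^{-11}$ for masses of $6-18$~keV, with no coincidence requirement. The sensitivity to sterile vector, scalar and tensor couplings improves by a factor of about 20. We then show that the energy-resolved electron asymmetry reaches $|\mathrm{Im}\,\epsilon_S|\simeq2\times10^{-6}$ and $|\mathrm{Im}\,\epsilon_T|\simeq5\times10^{-7}$, with the axial coupling and the spectral shape left free. We quantify how instrumental backgrounds and further nuisance parameters weaken these statistical projections.}

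\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

Neutrino masses require physics beyond the Standard Model (SM), and many of the models that generate them contain sterile neutrinos or new charged currents. Both would distort the $\beta$-decay spectrum of tritium \cite{Shrock,Mertens,Ludl}. Canning, Deppisch and Pei \cite{CDP} determined what an ideal experiment with atomic, and possibly polarised, tritium could learn from $N_\text{tot}=10^{18}$ decays. Near a sterile mass of $m_N=10$~keV, where their sensitivity is best, they reach a coupling of $8\times10^{-5}$ relative to the SM. This corresponds to an active-sterile mixing of $|V_{eN}|^2\simeq6\times10^{-9}$.

Their analysis uses decays with a free electron and includes the Coulomb field of the daughter as a factor multiplying the rate. Two effects lie outside such a treatment. The first is that the field can bind the new electron,
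\begin{align}
\label{eq:bound}
{}^3\text{H (atom)}\to{}^3\text{He (neutral atom)}+\bar\nu .
\end{align}
This is a two-body decay, so the recoil momentum determines the neutrino mass. The second is that the field shifts the relative phase of the electron's $s_{1/2}$ and $p_{1/2}$ waves. The electron asymmetry then depends linearly on CP-violating couplings, which enter only quadratically in Ref.~\cite{CDP}.

Both effects are known. The rate of Eq.~\eqref{eq:bound} was calculated in Refs.~\cite{Bahcall,Budick}, and Cohen, Murnick and Raghavan proposed its kinematics as a probe of neutrino mass \cite{Cohen}. Peak searches for heavy neutrinos go back to Shrock \cite{Shrock} and have been carried out with electron-capture recoils \cite{Hindi,BeEST}. The Coulomb term in the asymmetry was derived for massless neutrinos by Jackson, Treiman and Wyld \cite{JTW}. Its counterpart in the $\beta\nu$ correlation has been used to constrain imaginary couplings \cite{NCGA}, while asymmetry measurements have tended to neglect it \cite{Wauters}.

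What we add is the sensitivity that these effects give to a tritium experiment. For sterile neutrinos, we derive a limit that no electron measurement can pass. We then calculate the radiative background to Eq.~\eqref{eq:bound} and show that the recoil line passes this limit by a factor of more than 200. For active neutrinos, we show that the tritium asymmetry improves the reach for $\mathrm{Im}\,\epsilon_S$ and $\mathrm{Im}\,\epsilon_T$ by factors of about 500 and 140, with fewer assumptions than before. We are not aware of earlier projections of either kind. As in Ref.~\cite{CDP}, they are statistical and refer to an ideal experiment. All numbers follow from the closed expressions given below.

The paper is arranged as follows. Sec.~\ref{sec:operators} defines the operators and reviews their constraints. Sec.~\ref{sec:decay} gives the continuum, bound-state and radiative decay rates. Sec.~\ref{sec:experiments} states our experimental assumptions, Sec.~\ref{sec:sensitivity} derives the sensitivities, and Sec.~\ref{sec:conclusions} concludes. The Appendices contain the electron wave function, the spin sums, the radiative spectrum and the statistical integrals.

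\section{Effective Operators for Tritium Decay}
\label{sec:operators}

\subsection{Exotic Currents}

We use the operators and normalisation of Ref.~\cite{CDP}. For one neutrino mass eigenstate $\nu$,
\begin{align}
\label{eq:lag}
\mathcal L=-\frac{G_FV_{ud}}{\sqrt2}\Big[&(\epsilon_LH^\mu_-+\epsilon_RH^\mu_+)\,\bar e\gamma_\mu(1-\gamma^5)\nu
+(\tilde\epsilon_LH^\mu_-+\tilde\epsilon_RH^\mu_+)\,\bar e\gamma_\mu(1+\gamma^5)\nu\nonumber\\
&+\epsilon_SH_S\,\bar e(1-\gamma^5)\nu+\tilde\epsilon_SH_S\,\bar e(1+\gamma^5)\nu\nonumber\\
&+\epsilon_TH_-^{\mu\nu}\,\bar e\sigma_{\mu\nu}(1-\gamma^5)\nu+\tilde\epsilon_TH_+^{\mu\nu}\,\bar e\sigma_{\mu\nu}(1+\gamma^5)\nu\Big]+\text{h.c.}
\end{align}
The hadronic currents $H^\mu_\pm$, $H_S$ and $H^{\mu\nu}_\pm$ are the matrices $\gamma^\mu(g_V\pm g_A\gamma^5)$, $g_S$ and $g_T\sigma^{\mu\nu}(1\pm\gamma^5)$ taken between the ${}^3$He and ${}^3$H fields. All couplings may be complex. We adopt the same inputs, $g_V=1$, $g_A=1.247$, $g_S=g_T=1.02$ and $Q=18.59$~keV, and define $\xi=g_V^2+3g_A^2=5.665$. We work at leading order in the nuclear recoil, where the pseudoscalar current vanishes.

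For static nuclei each operator has a Fermi and a Gamow-Teller part. We collect them in pairs $c=(c_F,c_G)$,
\begin{align}
c&=\big(g_V(\epsilon_L+\epsilon_R),\,-g_A(\epsilon_L-\epsilon_R)\big), & d&=(g_S\epsilon_S,\,4g_T\epsilon_T),\nonumber\\
\tilde c&=\big(g_V(\tilde\epsilon_L+\tilde\epsilon_R),\,g_A(\tilde\epsilon_L-\tilde\epsilon_R)\big), & \tilde d&=(g_S\tilde\epsilon_S,\,4g_T\tilde\epsilon_T).
\end{align}
The rates depend on the combinations
\begin{align}
\label{eq:xy}
x_\tau=c+d-\tau(\tilde c+\tilde d),\qquad y_\tau=c-d+\tau(\tilde c-\tilde d),\qquad\tau=\pm1,
\end{align}
through
\begin{align}
\|x\|^2=|x_F|^2+3|x_G|^2,\qquad K=y_Fx_G^*+y_Gx_F^*+2y_Gx_G^* .
\end{align}

\subsection{Sterile Neutrinos}

We consider one massless active state, with $\epsilon_L\simeq1$, and one heavy state of mass $m_N<Q$. If the heavy state is produced by mixing, its only coupling is $\epsilon_L=V_{eN}$. If it is produced by exotic currents, we denote its couplings by $\epsilon^N_X$ and $\tilde\epsilon^N_X$.

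\subsection{Existing Constraints}

Laboratory limits on $|V_{eN}|^2$ in this mass range are of order $10^{-3}$. KATRIN with the TRISTAN detector projects a statistical sensitivity of $10^{-6}$ for $4-13$~keV, which systematics weaken by a factor of $10-50$ \cite{TRISTAN}. KATRIN has also constrained exotic currents of heavy neutrinos below 40~eV \cite{GNI}. Proposals based on the recoil in continuum decay \cite{Finocchiaro,BS,Hayen} or in electron capture \cite{HUNTER} use information beyond the electron, and we compare with the most sensitive of them in Sec.~\ref{sec:sterile}. X-ray limits can be stronger than all laboratory projections, but they assume that the heavy state is the dark matter.

The direct bounds collected in Ref.~\cite{CDP} are $|\mathrm{Im}\,\epsilon_S|<10^{-2}$ and $|\mathrm{Im}\,\epsilon_T|<10^{-3}$ at 90\% confidence level (CL). The LHC bound quoted in Ref.~\cite{GNI} is $|\epsilon_S|<5.8\times10^{-3}$. In $\beta$-decay these phases are usually sought in the triple correlation $R$, which requires the transverse electron polarisation. The uncertainty on $R$ is about $10^{-2}$ for the neutron \cite{Kozela} and $2\times10^{-3}$ for ${}^8$Li \cite{Huber}, and BRAND aims at $5\times10^{-4}$ \cite{BRAND}. Electric dipole moments give far stronger indirect limits if different contributions do not cancel \cite{Vos}. Our comparisons are with the direct probes.

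\section{Tritium Decay}
\label{sec:decay}

\subsection{Differential Decay Rate}

Let the electron have energy $E$, momentum $p\,\hat{\boldsymbol n}$, speed $v=p/E$ and spin state $\chi$. In the Coulomb field of the daughter, with $Z=2$, its wave function at the nucleus is
\begin{align}
\label{eq:z}
\psi(0)\propto\begin{pmatrix}\chi\\ z\,\boldsymbol\sigma\cdot\hat{\boldsymbol n}\,\chi\end{pmatrix},\qquad
z=\frac{p+i\alpha Zm_e}{E+\gamma m_e},\qquad\gamma=\sqrt{1-(\alpha Z)^2},
\end{align}
as shown in Appendix~\ref{app:wave}. A plane wave multiplied by a Fermi function has real $z$ instead. The spin sums of Appendix~\ref{app:spin} then give, for nuclear polarisation $f$,
\begin{align}
\label{eq:master}
\frac{d\Gamma}{dE\,d\Omega}=\frac{G_F^2|V_{ud}|^2}{8\pi^4}\,C(E)\,pE\,p_\nu\sum_{\tau=\pm1}\frac{E_\nu+\tau m_\nu}{2}
\bigg\{&\frac{1+\mu}{2}\|x_\tau\|^2+\frac{1-\mu}{2}\|y_\tau\|^2\nonumber\\
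&-f\cos\theta_e\,\frac{p\,\mathrm{Re}K_\tau+\alpha Zm_e\,\mathrm{Im}K_\tau}{E}\bigg\}.
\end{align}
Here $\mu=\gamma m_e/E$, $E_\nu=Q+m_e-E$, $p_\nu=(E_\nu^2-m_\nu^2)^{1/2}$, and $\theta_e$ is the angle between the electron and the nuclear spin. The factor $C(E)$ is the Fermi function times the other multiplicative corrections. In numerical estimates we keep only the Fermi function, $F=2\pi\eta/(1-e^{-2\pi\eta})$ with $\eta=\alpha Z/v$.

\subsection{Exotic Currents}

For the massless state, Eq.~\eqref{eq:master} is proportional to $1+\mathcal A(E)\cos\theta_e$ with
\begin{align}
\label{eq:asym}
\mathcal A(E)=f\,\frac{A\,p+R\,\alpha Zm_e}{E+b_F\gamma m_e}.
\end{align}
The three constants are
\begin{align}
A+iR=-\frac{2\sum_\tau K_\tau}{\sum_\tau(\|x_\tau\|^2+\|y_\tau\|^2)},\qquad
b_F=\frac{\sum_\tau(\|x_\tau\|^2-\|y_\tau\|^2)}{\sum_\tau(\|x_\tau\|^2+\|y_\tau\|^2)},
\end{align}
where $b_F$ is the Fierz term. In the SM, $A=-2g_A(g_A-g_V)/\xi=-0.109$ and $R=b_F=0$. To first order in the exotic couplings,
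\begin{align}
\label{eq:R}
R=-\frac{2g_Ag_S\,\mathrm{Im}\,\epsilon_S+8(2g_A-g_V)g_T\,\mathrm{Im}\,\epsilon_T}{\xi}
=-0.449\,\mathrm{Im}\,\epsilon_S-2.15\,\mathrm{Im}\,\epsilon_T .
\end{align}
This is the triple-correlation coefficient of Ref.~\cite{JTW}, and Eq.~\eqref{eq:asym} agrees with their Coulomb correction. It can therefore be measured without observing the electron spin.

The $R$ term tends to a constant as $p\to0$, while the rest of Eq.~\eqref{eq:asym} is odd in $p$. No choice of $g_A$, $f$ or real couplings can imitate it. Tritium suits this separation because $v$ runs from zero to $0.26$ and the SM asymmetry is only about $1.5\%$. Moreover, Eq.~\eqref{eq:asym} contains neither $C(E)$ nor the endpoint, so it is unchanged by a sum over shifted endpoints.

\subsection{Bound-State Decay}

For a final state $j$ of neutral helium, the electron wave function is replaced by the spin-orbital $\varphi_j(\boldsymbol r)=\langle1s_\text{H}|\hat\psi(\boldsymbol r)|j\rangle$. Its lower components change the rate only at order $(\alpha Z)^2$, so we set $z=0$, that is $\mu=1$. The continuum density at the nucleus, $\int C\,d^3p/(2\pi)^3$, is replaced by $\varrho=\frac12\sum_j\varphi_j^\dagger(0)\varphi_j(0)$. For unpolarised nuclei Eq.~\eqref{eq:master} becomes
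\begin{align}
\label{eq:Gb}
\Gamma_b=\frac{G_F^2|V_{ud}|^2}{\pi}\,\varrho\;p_\nu\sum_\tau\frac{Q+\tau m_\nu}{2}\,\|x_\tau\|^2 .
\end{align}
The SM branching ratio is thus $\varrho/D$, where
\begin{align}
\label{eq:D}
D=\int\frac{d^3p}{(2\pi)^3}\,F\,\frac{E_\nu^2}{Q^2}\simeq290\,(\alpha m_e)^3
\end{align}
is evaluated in Appendix~\ref{app:int}.

We count only the helium ground state as signal. For the standard variational wave function, both electrons occupy a $1s$ orbital $\phi$ of charge $\lambda=27/16$. Only one spin state is open to the new electron, so
\begin{align}
\label{eq:B0}
\varrho_0=\tfrac12|\phi(0)|^2|\langle\phi|1s_\text{H}\rangle|^2=\frac{32}{\pi}\Big(\frac{\lambda}{1+\lambda}\Big)^6(\alpha m_e)^3=0.624\,(\alpha m_e)^3 .
\end{align}
This gives $\mathcal B_0=2.15\times10^{-3}$. It is a cautious choice, as the total branching ratio of Ref.~\cite{Bahcall} is about three times larger.

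The active neutrino gives the atom a momentum $P=Q$, or a speed of $1.98$~km/s. A sterile neutrino gives a second line at $P_N=(Q^2-m_N^2)^{1/2}$. Its strength relative to the first is
\begin{align}
\label{eq:r}
r=\frac{P_N}{Q}\,\frac1\xi\sum_\tau\frac12\Big(1+\tau\frac{m_N}{Q}\Big)\|x^N_\tau\|^2 ,
\end{align}
in which the atomic factor has cancelled. For a single coupling $\epsilon$ this is $r=\kappa|\epsilon|^2P_N/Q$. Here $\kappa=1$ for mixing and for the four vector couplings, $\kappa=g_S^2/\xi=0.184$ for the scalars, and $\kappa=48g_T^2/\xi=8.82$ for the tensors.

\subsection{Radiative Background}

Excitation of the atom and the subsequent cascade move the SM line by less than 50~eV. Continuum decays leave an ion. The SM can therefore produce a neutral atom with $P$ well below $Q$ only by emitting a hard photon, ${}^3\text{H}\to{}^3\text{He}+\bar\nu+\gamma$.

We calculate this spectrum at leading order in Appendix~\ref{app:rad}. For the background we sum over all bound orbitals of a bare helium nucleus. This ignores screening and Pauli blocking, both of which should reduce the rate. The branching ratio per unit recoil momentum is then at most
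\begin{align}
\label{eq:bkg}
\frac{d\mathcal B_\gamma}{dP}=1.1\,\mathcal B_S\,\frac{\alpha P^2}{4\pi m_e^2Q}\left(1+\frac{m_*^2}{Q^2-P^2}\right),\qquad\mathcal B_S=1.06\times10^{-2},\quad m_*=6.4~\text{keV}.
\end{align}
This is of order $10^{-10}-10^{-9}$ per keV over the range of interest. It is small because a bound electron is too slow to radiate efficiently.

\section{Tritium Decay Experiments}
\label{sec:experiments}

\subsection{Electron Asymmetry}

We assume the experiment of Ref.~\cite{CDP}, with $N_\text{tot}=10^{18}$, $f=1$ and full efficiency. The angular information is limited to the hemisphere into which the electron is emitted. The only change is that the two hemisphere counts are kept as functions of energy.

\subsection{Neutral Helium Recoils}

A ground-state helium atom is not held by the magnetic field that confines the tritium atoms, ions and electrons. Its speed could be measured outside the trap, for example by a chopper and time of flight. No signal from the decay itself is needed, so there is no rate limit from accidental coincidences.

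We assume a Gaussian momentum resolution $\sigma_P=100$~eV, numerically equal to the energy resolution of Ref.~\cite{CDP}. Thermal motion contributes $(m_\text{H}k_BT)^{1/2}$, which is 100~eV at 41~mK. For $m_N\ge6$~keV the sterile line lies more than $9\sigma_P$ below the SM line, whose Gaussian tail is then negligible beside Eq.~\eqref{eq:bkg}. We restrict the analysis to $6\le m_N\le18$~keV.

Two parameters describe departures from the ideal case. One is the detection efficiency $\varepsilon$. The other is a flat background on $0<P<Q$, containing a fraction $t$ of the counts in the ground-state SM line. It represents atoms that scatter on the way out and ions that are neutralised.

\section{Future Sensitivity to New Physics}
\label{sec:sensitivity}

\subsection{Statistical Analysis}

As in Ref.~\cite{CDP}, we use the Asimov data set \cite{Cowan} and define the 95\%~CL sensitivity by $\chi^2=3.84$, for one parameter at a time and at fixed mass. If the expected counts $n$ change by a small amount $\delta n$, then $\chi^2=\sum(\delta n)^2/n$, minimised over nuisance parameters. For a parameter $\vartheta$ that enters linearly this equals $I\vartheta^2$, where $I$ is the Fisher information. The sensitivity is then $1.96/\sqrt I$. Binning and smearing cannot increase $I$.

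\subsection{Exotic Currents}

Without the Coulomb phase, imaginary couplings act only at second order. Eq.~\eqref{eq:master} gives $\delta A=0.020\,(\mathrm{Im}\,\epsilon_S)^2$ and $\delta A=6.8\,(\mathrm{Im}\,\epsilon_T)^2$. The method of Ref.~\cite{CDP} uses the energy-integrated asymmetry $A\langle v\rangle$, where $\langle v\rangle\simeq0.14$, with a sensitivity of $3.92/\sqrt{N_\text{tot}}$. It would reach $1.2\times10^{-3}$ and $6.4\times10^{-5}$, provided that $g_A$ and the spectrum were known exactly.

We instead leave the spectrum completely free. Of the $n$ electrons in a narrow energy bin, each enters the forward hemisphere with probability $\frac12(1+\mathcal A/2)$. The information on $\mathcal A$ in that bin is at least $n/4$, whatever determines $n$.

Let $u=p/p_0$, where $p_0=139.1$~keV is the endpoint momentum. We fit
\begin{align}
\frac{E}{m_e}\mathcal A(E)=f\alpha ZR+\sum_jc_ju^j ,
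\end{align}
with the coefficients $c_j$ free, and consider three choices.
\begin{itemize}
\item Fit I has $j=1$. This leaves $g_A$ free and makes the null test independent of $f$.
\item Fit II has $j=1,3,5$. This also absorbs the Fierz term through order $p^5$. It does the same for any correction that multiplies $A$ by a power series in $p^2$, as the $\mathcal O(\alpha)$ radiative correction does \cite{Shann}.
\item Fit III has $j=-1,1,3$ and discards electrons with $u<1/4$, or kinetic energy below $1.2$~keV. The $1/u$ term absorbs the leading effect of screening, which in the usual prescription $E\to E-V_0$ \cite{Rose} changes $v$ by $-V_0/p$.
\end{itemize}
The normalised spectrum $w(u)$ satisfies $(m_e/E)^2w(u)\ge9.4\,u^2(1-u^2)^2$, see Appendix~\ref{app:int}. Hence
\begin{align}
\label{eq:chiR}
\chi^2\ge\frac{9.4}{4}N_\text{tot}\,(f\alpha ZR)^2\rho^2,\qquad
\rho^2=\min_{c_j}\int du\;u^2(1-u^2)^2\Big(1-\sum_jc_ju^j\Big)^2 ,
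\end{align}
and the sensitivity is at least as good as
\begin{align}
|R|=\frac{8.8\times10^{-8}}{f\rho}\left(\frac{10^{18}}{N_\text{tot}}\right)^{1/2}.
\end{align}
The values of $\rho^2$ are derived in Appendix~\ref{app:int} and the results are listed in Table~\ref{tab:cp}.

\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\hline
 & $\rho^2$ & $|R|$ & $|\mathrm{Im}\,\epsilon_S|$ & $|\mathrm{Im}\,\epsilon_T|$\\
\hline
Present direct bounds & -- & -- & $6\times10^{-3}$ & $1\times10^{-3}$\\
Method of Ref.~\cite{CDP} & -- & -- & $1.2\times10^{-3}$ & $6.4\times10^{-5}$\\
Fit I & $7.83\times10^{-3}$ & $1.0\times10^{-6}$ & $2.2\times10^{-6}$ & $4.6\times10^{-7}$\\
Fit II & $1.13\times10^{-3}$ & $2.6\times10^{-6}$ & $5.8\times10^{-6}$ & $1.2\times10^{-6}$\\
Fit III & $\ge2.4\times10^{-6}$ & $5.7\times10^{-5}$ & $1.3\times10^{-4}$ & $2.6\times10^{-5}$\\
\hline
\end{tabular}
\caption{Projected 95\%~CL sensitivity to CP-violating couplings of the active neutrino, for $10^{18}$ decays and one coupling at a time. The present bounds are at 90\%~CL.}
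\label{tab:cp}
\end{table}

Fit I improves on the method of Ref.~\cite{CDP} by factors of about 500 and 140. It matches the present tensor bound with only $2\times10^{11}$ decays. Even Fit III improves on that method, and its sensitivity to $R$ is well beyond the goal of BRAND. If both couplings are present, only the combination in Eq.~\eqref{eq:R} is constrained.

SM corrections outside the fitted terms must still be calculated. By the Cauchy-Schwarz inequality, an omitted term in $\mathcal A$ with root-mean-square size $\delta$ shifts $R$ by at most about $\delta\sqrt{N_\text{tot}}/2$ standard deviations. Using the full statistics therefore needs $\delta\lesssim2\times10^{-9}$, the same accuracy that is implicit in Ref.~\cite{CDP}. The relevant terms include exchange and rescattering with the atomic electron, and mixed Coulomb-radiative and Coulomb-recoil corrections. We have not calculated them.

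\subsection{Sterile Neutrinos}
\label{sec:sterile}

We first ask how well any electron measurement can do. For pure mixing, $x_\tau$ and $y_\tau$ do not depend on $\tau$ and are proportional to their SM values. After integrating over the neutrino direction, the two mass states thus differ only in the factor $p_\nu$. This is true before the spins are summed, see Eq.~\eqref{eq:amp}. The joint distribution of the electron energy, its direction, and the electron and nuclear spins is therefore that of the SM multiplied by
\begin{align}
1-|V_{eN}|^2+|V_{eN}|^2\,\Phi(E),\qquad\Phi=\sqrt{1-m_N^2/E_\nu^2}\;\Theta(E_\nu-m_N).
\end{align}
With the normalisation free, the information on $|V_{eN}|^2$ is $N_\text{tot}\mathrm{Var}\,\Phi$. Since $0\le\Phi\le1$, the variance is at most $1/4$. For every mass, the sensitivity is no better than
\begin{align}
\label{eq:floor}
|V_{eN}|^2=\frac{3.92}{\sqrt{N_\text{tot}}}=3.9\times10^{-9}.
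\end{align}
Summing over excited states of the ion replaces $\Phi$ by a weighted average, which still lies between 0 and 1. Resolving the multiple kinks noted in Ref.~\cite{CDP} therefore cannot pass this limit either. Their result is already within a factor of two of it.

The recoil line is not subject to Eq.~\eqref{eq:floor}. A Gaussian line of $S$ events on a slowly varying background of density $B$ has $\chi^2=S^2/(2\sqrt\pi\sigma_PB)$. With $S=\varepsilon N_\text{tot}\mathcal B_0r$, the sensitivity is
\begin{align}
\label{eq:r95}
r=\frac{1.96}{\mathcal B_0}\left[\frac{2\sqrt\pi\,\sigma_P}{\varepsilon N_\text{tot}}\left(\frac{d\mathcal B_\gamma}{dP}\bigg|_{P_N}+\frac{t\,\mathcal B_0}{Q}\right)\right]^{1/2}.
\end{align}
In the ideal case there are at least $10^7$ background events under the line, so the asymptotic treatment applies. For $t=0$ the factor $P_N$ cancels between Eqs.~\eqref{eq:r} and \eqref{eq:bkg}, and we obtain our main result,
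\begin{align}
\label{eq:main}
|V_{eN}|^2=1.2\times10^{-11}\left[1+\Big(\frac{6.4~\text{keV}}{m_N}\Big)^2\right]^{1/2}
\left(\frac{\sigma_P}{100~\text{eV}}\right)^{1/2}\left(\frac{10^{18}}{\varepsilon N_\text{tot}}\right)^{1/2}.
\end{align}
This runs from $1.7\times10^{-11}$ at 6~keV to $1.3\times10^{-11}$ at 18~keV. It is more than 200 times below Eq.~\eqref{eq:floor} throughout, and about 450 times below Ref.~\cite{CDP} at 10~keV. The corresponding sensitivities to exotic currents follow from Eq.~\eqref{eq:r} and are given in Table~\ref{tab:sterile}.

\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\hline
Parameter & Ref.~\cite{CDP} & $t=0$ & $t=10^{-4}$ & $t=10^{-2}$\\
\hline
$|V_{eN}|^2$ & $6\times10^{-9}$ & $1.4\times10^{-11}$ & $7.1\times10^{-11}$ & $6.9\times10^{-10}$\\
$\epsilon^N_{L,R},\ \tilde\epsilon^N_{L,R}$ & $8\times10^{-5}$ & $3.8\times10^{-6}$ & $8.4\times10^{-6}$ & $2.6\times10^{-5}$\\
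$\epsilon^N_S,\ \tilde\epsilon^N_S$ & $2\times10^{-4}$ & $8.8\times10^{-6}$ & $2.0\times10^{-5}$ & $6.1\times10^{-5}$\\
$\epsilon^N_T,\ \tilde\epsilon^N_T$ & $3\times10^{-5}$ & $1.3\times10^{-6}$ & $2.8\times10^{-6}$ & $8.9\times10^{-6}$\\
\hline
\end{tabular}
\caption{Projected 95\%~CL sensitivity for $m_N=10$~keV and $10^{18}$ decays. The last three columns use the recoil line, with $\sigma_P=100$~eV, $\varepsilon=1$ and instrumental background fraction $t$.}
\label{tab:sterile}
\end{table}

The result depends only mildly on the calculation of the background. Multiplying Eq.~\eqref{eq:bkg} by ten, well beyond the expected size of its Coulomb corrections, weakens Eq.~\eqref{eq:main} by a factor of $3.2$. The shape of the background can also be fitted. For $m_N\ge8$~keV, take a free cubic polynomial in a window of width $W=20\sigma_P$ about the line. Only the Legendre polynomials $P_0$ and $P_2$ overlap with the line, and they remove at most a fraction $2\sqrt\pi\sigma_P(1+5/4)/W=0.40$ of the information. The sensitivity weakens by 30\%.

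Instrumental backgrounds are the more serious concern. At 10~keV they exceed the radiative one for $t>4\times10^{-6}$. With an elastic cross section of order $10^{-15}~\text{cm}^2$, a tritium column density of $10^{13}~\text{cm}^{-2}$ gives $t\sim10^{-2}$. A source with the density and inventory of a neutrino mass experiment would thus be limited by scattering, and would gain at most about one order of magnitude. The advantage can instead be taken as a smaller source. Eq.~\eqref{eq:main} reaches the value in Eq.~\eqref{eq:floor} with only $1.3\times10^{13}$ decays. This needs about $10^{14}$ atoms for three years, spread over a few square metres to keep $t$ small.

Finally, we compare with the coincidence proposals. Bezrukov and Shaposhnikov \cite{BS} reconstruct the neutrino mass from the electron and the ion. They quote about $10^{10}$ events per year for one spectrometer, and also consider $10^{13}$ events with no radiative background. For the latter, the nominal sensitivity of about $10^{-12}$ would be better than ours. An unobserved photon, however, also produces missing mass in that method. At equal resolution, a fraction of about $10^{-6}$ of the decays falls under a 10~keV peak, see Appendix~\ref{app:rad}. Without a photon veto, $10^{13}$ events then give a sensitivity of order $10^{-9}$. Per decay, that method remains a few times more sensitive than Eq.~\eqref{eq:main}, but it must pair every ion with its electron. The last phase of HUNTER \cite{HUNTER}, as summarised in Ref.~\cite{CDP}, aims at $10^{-9}$ with $8.7\times10^{10}$ events per year. Even without background, a year at that rate could not exclude less than $3\times10^{-11}$.

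\section{Conclusions}
\label{sec:conclusions}

We have shown that the projected reach of atomic tritium experiments improves considerably when the Coulomb field of the daughter is treated as more than a correction factor. For $10^{18}$ decays, no electron measurement can probe $|V_{eN}|^2$ below $3.9\times10^{-9}$. The recoil line of neutral helium reaches $(1.3-1.7)\times10^{-11}$ for $6\le m_N\le18$~keV, including its irreducible background. The eight vector, scalar and tensor couplings of the sterile neutrino gain a factor of about 20.

For the active neutrino, the energy dependence of the asymmetry measures the CP-violating coefficient $R$ without electron polarimetry. The statistical reach is $|\mathrm{Im}\,\epsilon_S|\simeq2\times10^{-6}$ and $|\mathrm{Im}\,\epsilon_T|\simeq5\times10^{-7}$, more than three orders of magnitude beyond the direct bounds. It requires no knowledge of $g_A$ or of the spectral shape.

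We have not improved the projections for the pseudoscalar couplings, for the remaining couplings of the active neutrino, or for masses below 6~keV. Realising the gains found here requires a dilute source with a clean measurement of slow atoms, and a calculation of the higher-order corrections to the asymmetry.

\appendix

\section{Electron Wave Function at the Nucleus}
\label{app:wave}

Write $\zeta=\alpha Z$. The radial Dirac functions $Y_\kappa=(G_\kappa,F_\kappa)^T$ in the potential $-\zeta/r$ obey
\begin{align}
Y_\kappa'=\Big(M+\frac{N_\kappa}{r}\Big)Y_\kappa,\qquad
M=\begin{pmatrix}0&E+m_e\\m_e-E&0\end{pmatrix},\qquad
N_\kappa=\begin{pmatrix}-\kappa&\zeta\\-\zeta&\kappa\end{pmatrix}.
\end{align}
An allowed decay probes the isotropic components, $G_{-1}$ and $F_{+1}$. Thus $z$ is $F_{+1}/G_{-1}$ at $r\to0$, up to a constant that does not depend on $\zeta$.

Direct multiplication gives $(\zeta m_e+M)N_{-1}=N_{+1}(\zeta m_e+M)$, which is the radial form of the Johnson-Lippmann symmetry \cite{JL}. The regular solutions are therefore related by $Y_{+1}=c\,(\zeta m_e+M)Y_{-1}$ for a constant $c$.

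In a final state, the outgoing partial waves are those of a plane wave, apart from a common logarithmic phase. On an outgoing wave $M$ has eigenvalue $ip$. Hence $c\,(\zeta m_e+ip)$ does not depend on $\zeta$.

Near the origin $Y_{-1}\propto r^\gamma$, so $\zeta F_{-1}=(\gamma-1)G_{-1}$ and
\begin{align}
F_{+1}=c\,[(m_e-E)G_{-1}+\zeta m_eF_{-1}]=-c\,(E-\gamma m_e)\,G_{-1}.
\end{align}
Normalising to the free value $z=(E-m_e)/p$ gives $z=(E-\gamma m_e)/(p-i\zeta m_e)$. This is Eq.~\eqref{eq:z}, because $p^2+\zeta^2m_e^2=E^2-\gamma^2m_e^2$. It follows that
\begin{align}
\label{eq:zid}
\frac{1-|z|^2}{1+|z|^2}=\frac{\gamma m_e}{E},\qquad\frac{2z}{1+|z|^2}=\frac{p+i\alpha Zm_e}{E}.
\end{align}

\section{Spin Sums}
\label{app:spin}

We use the Dirac representation, in which $\gamma^5$ exchanges upper and lower components. Let $\boldsymbol\sigma_N$ act on the nuclear spin and $\boldsymbol\sigma$ on the lepton spin. For any pair $c$ define $\hat c=c_F+c_G\,\mathcal D$ with $\mathcal D=\boldsymbol\sigma_N\cdot\boldsymbol\sigma$. For static nuclei the bracket in Eq.~\eqref{eq:lag} reduces to
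\begin{align}
e^\dagger\big[(\hat c+\gamma^0\hat d)(1-\gamma^5)+(\hat{\tilde c}+\gamma^0\hat{\tilde d})(1+\gamma^5)\big]\nu .
\end{align}
An antineutrino moving along $\hat{\boldsymbol q}$ has lower component $\chi_\nu$ and upper component $\boldsymbol\sigma\cdot\hat{\boldsymbol q}\,\chi_\nu\,p_\nu/(E_\nu+m_\nu)$. With Eqs.~\eqref{eq:xy} and \eqref{eq:z}, the amplitude is proportional to
\begin{align}
\label{eq:amp}
\chi^\dagger\Big[\sqrt{E_\nu+m_\nu}\;O_+-\sqrt{E_\nu-m_\nu}\;O_-\,\boldsymbol\sigma\cdot\hat{\boldsymbol q}\Big]\chi_\nu,\qquad
O_\tau=\hat x_\tau-z^*\,\boldsymbol\sigma\cdot\hat{\boldsymbol n}\,\hat y_\tau .
\end{align}
The two terms do not interfere after averaging over $\hat{\boldsymbol q}$, and they carry the weights $E_\nu+\tau m_\nu$.

Let $\langle\cdots\rangle$ be the normalised trace over both spins, and let $\hat{\boldsymbol s}$ be the polarisation axis. Writing $\sigma_n=\boldsymbol\sigma\cdot\hat{\boldsymbol n}$ and $\sigma_s=\boldsymbol\sigma_N\cdot\hat{\boldsymbol s}$, we have
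\begin{align}
\mathcal D^2=3-2\mathcal D,\qquad\langle\sigma_n\sigma_s\mathcal D\rangle=\langle\sigma_n\mathcal D\sigma_s\rangle=\cos\theta_e,\qquad\langle\sigma_n\mathcal D\sigma_s\mathcal D\rangle=2\cos\theta_e .
\end{align}
Therefore
\begin{align}
\big\langle O(1+f\sigma_s)O^\dagger\big\rangle=\|x\|^2+|z|^2\|y\|^2-2f\cos\theta_e\,\mathrm{Re}(z^*K).
\end{align}
The total density at the nucleus is proportional to $1+|z|^2$ and is contained in $C(E)$. Dividing by this factor and using Eq.~\eqref{eq:zid} gives Eq.~\eqref{eq:master}, with the prefactor fixed by the SM spectrum.

\section{Radiative Bound-State Decay}
\label{app:rad}

The calculation follows that of radiative electron capture \cite{MS,GM}. Let the photon have four-momentum $k^\mu$, energy $k$ and polarisation $\epsilon^\mu$, and let $q=Q-k$ be the neutrino energy. When $k$ is large compared with the binding energies, emission from the spectator electron before and after the weak vertex cancels. Emission from the new electron replaces its spinor by
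\begin{align}
\bar u\to e\,\bar u\,\frac{2\,\epsilon\cdot p+\slashed\epsilon\slashed k}{2m_ek},
\end{align}
where the momentum $\boldsymbol p$ is folded with the orbital $\varphi_j$. The first term is proportional to $\nabla\varphi_j(0)$ and leads to $P$ states. The second is proportional to $\varphi_j(0)$ and leads to $S$ states, so they do not interfere.

Summing over polarisations, the first term multiplies the non-radiative squared amplitude by $2e^2\bar v^2/3k^2$, where
\begin{align}
\bar v^2=\frac{\sum_j|\nabla\varphi_j(0)|^2}{m_e^2\sum_j|\varphi_j(0)|^2}.
\end{align}
The second replaces $\slashed p+m_e$ by $e^2\slashed k/(m_ek)$ in the lepton trace. This gives a factor $(e^2/m_e^2)(1+a\cos\theta)$, where $\theta$ is the photon-neutrino angle and $a=(g_V^2-g_A^2)/\xi=-0.098$. Including the phase space,
\begin{align}
\frac{d\Gamma_\gamma}{\Gamma_b}=\frac\alpha\pi\,\frac{q^2}{Q^2}\left[\frac{k}{m_e^2}(1+a\cos\theta)+\frac{2\bar v^2}{3k}\right]dk\,\frac{d\cos\theta}{2}.
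\end{align}

The recoil satisfies $P^2=k^2+q^2+2kq\cos\theta$. Hence $d\cos\theta=P\,dP/(kq)$ and $|k-Q/2|\le P/2$. Using $1+a\cos\theta\le1.1$ and integrating over $k$,
\begin{align}
\label{eq:radP}
\frac{1}{\Gamma_b}\frac{d\Gamma_\gamma}{dP}\le1.1\,\frac{\alpha P^2}{4\pi m_e^2Q}+\frac{\alpha\bar v^2P}{3\pi Q^2}\left[\frac{4QP}{Q^2-P^2}-\ln\frac{Q+P}{Q-P}\right].
\end{align}
For a bare nucleus, the hydrogenic orbitals give
\begin{align}
\varrho=\frac{(Z\alpha m_e)^3}{\pi}\sum_n\frac1{n^3}=3.06\,(\alpha m_e)^3,\qquad
\bar v^2=(Z\alpha)^2\,\frac{\sum_n(n^2-1)/n^5}{\sum_n1/n^3}=0.55\,\alpha^2 .
\end{align}
Dropping the logarithm and applying the factor 1.1 to both terms gives Eq.~\eqref{eq:bkg}, with $\mathcal B_S=\varrho/D$ and $m_*^2=16\bar v^2m_e^2/3$.

We have neglected the Coulomb field in the intermediate electron propagator. The expansion parameter is $\pi Z\alpha\sqrt{m_e/2k}$. For $m_N\ge6$~keV all contributing photons have $k\gtrsim0.5$~keV, so this parameter is at most about one. Eq.~\eqref{eq:bkg} may therefore be uncertain by a factor of two or three at the lowest masses.

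The second term of Eq.~\eqref{eq:radP} also describes radiative continuum decay. There $\bar v$ is the electron speed, $Q$ is the missing energy and $P$ the missing momentum. A typical missing energy of 14~keV has $\bar v^2=0.018$, and a missing mass of 10~keV then has $P=9.8$~keV. The density is $2.6\times10^{-6}$ per keV, or $9\times10^{-7}$ in the effective width $2\sqrt\pi\sigma_P$. This is the fraction used in Sec.~\ref{sec:sterile}.

\section{Spectral Integrals}
\label{app:int}

The normalised spectrum is $w(u)=Fu^2(E_\nu/Q)^2/\mathcal N$. With $E_0=m_e+Q$,
\begin{align}
\frac{E_\nu}{Q}=(1-u^2)\,\frac{E_0+m_e}{E_0+E},\qquad1+\pi\eta\le F\le1+\pi\eta+\frac{(\pi\eta)^2}{3},\qquad0.174\le\pi\eta\le\frac{0.175}{u}.
\end{align}
It follows that
\begin{align}
\mathcal N\le\frac8{105}+\frac{0.175}{6}+\frac{0.175^2}{3}\cdot\frac8{15}<0.111 .
\end{align}
The same inequalities give $\mathcal N>0.100$, and we use $\mathcal N\simeq0.11$ in $D=p_0^3\mathcal N/2\pi^2$ to obtain Eq.~\eqref{eq:D}. In addition, $F\ge1.17$ and $(m_eE_\nu/EQ)^2\ge0.898\,(1-u^2)^2$. Since $1.17\times0.898/0.111>9.4$, this proves the bound on $w$ used in Eq.~\eqref{eq:chiR}.

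For Fits I and II put $x=u^2$. Then
\begin{align}
\rho^2=\frac12\min_g\int_0^1dx\;x^{3/2}(1-x)^2\big(x^{-1/2}-g(x)\big)^2 ,
\end{align}
where $g$ is a polynomial of degree below $n$, with $n=1$ and $n=3$ respectively. We expand in the Jacobi polynomials of this weight. Rodrigues' formula gives the magnitudes $I_k$ of the overlaps with $x^{-1/2}$, and the squared norms $h_k$,
\begin{align}
I_k=\binom{2k}{k}\frac{4^{-k}}{(k+3)(k+4)},\qquad h_k=\frac{(k+1)(k+2)}{(2k+\frac92)(k+\frac52)(k+\frac72)}.
\end{align}
Thus $\rho^2=8/105-\sum_{k<n}I_k^2/2h_k$. The first three terms of the sum are $0.068359$, $0.005332$ and $0.001370$, which give the first two values in Table~\ref{tab:cp}.

For Fit III write $x=\frac1{16}+Ls$, with $L=\frac{15}{16}$ and $0\le s\le1$. The nuisance functions are $x^{-1/2}$ times quadratics in $x$. Let $J(s)$ be the cubic Jacobi polynomial for the weight $(1-s)^2$, for which $\int_0^1(1-s)^2J^2ds=1/9$. It is orthogonal to all the nuisance functions in the weight $x^{1/2}(1-x)^2$. The Cauchy-Schwarz inequality then gives
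\begin{align}
\rho^2\ge\frac12\,\frac{\big[\int x^{1/2}(1-x)^2J\,dx\big]^2}{\int x^{1/2}(1-x)^2J^2\,dx}.
\end{align}
The denominator is at most $L^3/9$. Three integrations by parts show that the integral in the numerator has magnitude
\begin{align}
\frac{L^6}{16}\int_0^1s^3(1-s)^5\,x^{-5/2}\,ds\;\ge\;\frac{L^6}{16\times504}\Big(\frac7{16}\Big)^{-5/2}.
\end{align}
The last step is Jensen's inequality, as the weight $s^3(1-s)^5$ has integral $1/504$ and mean $x=7/16$. Hence $\rho^2\ge\frac92L^9(16/7)^5/8064^2=2.4\times10^{-6}$.

\end{document}
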